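\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newcounter{statno}[section]
\renewcommand{\thestatno}{\thesection.\arabic{statno}}
\newenvironment{stat}[1]{\par\medskip\refstepcounter{statno}\noindent{\bf #1 \thestatno:}\ }{\par\medskip}
\newenvironment{pf}{\noindent{\bf Proof:}\ }{\ \rule{4pt}{4pt}\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Mixed pseudovolumes and\\[2mm] the Alexandrov--Fenchel problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{0.82\linewidth}\small
{\bf Abstract}\\
The realization problem for Kazarnovskii's mixed pseudovolume is solved for convex bodies with non-empty interior in $\C^n$, $n\ge2$. Their pseudovolume polynomials are exactly the forms of degree $n$ with positive coefficients. In particular, the Alexandrov--Fenchel inequality fails, even up to a constant factor, which answers a question of Silipo. The same is proven for Alesker's quaternionic pseudovolumes, and for the Monge--Amp\`ere operator twisted by any constant positive form. It follows that the densities of zeros of systems of exponential sums can be prescribed arbitrarily. For circled bodies, the Alexandrov--Fenchel inequality holds if and only if $n=2$.
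\end{minipage}
\end{center}

{\small\tableofcontents}

\section{Introduction}

We determine the relations between the mixed pseudovolumes of convex bodies in $\C^n$. The mixed pseudovolume is a complex counterpart of the mixed volume. It is defined by the complex Monge--Amp\`ere operator, and it counts zeros of exponential sums much as the mixed volume counts zeros of Laurent polynomials. It has been asked whether the Alexandrov--Fenchel inequality survives in this setting. We prove that it does not, and that for bodies with non-empty interior no relation survives except positivity.

A {\it convex body} is a non-empty compact convex set. The support function of $K\subset\C^n$ is $h_K(z)=\max_{u\in K}\re\langle z,u\rangle$, where $\langle z,u\rangle=\sum z_j\bar u_j$. We write $dd^c=2i\partial\bar\partial$, denote the open unit ball by $B$, and denote the volume of the unit ball of $\R^d$ by $\kappa_d$. The notation $K[j]$ means that $K$ is repeated $j$ times.

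\begin{stat}{Definition}
The {\bf mixed pseudovolume} of convex bodies $K_1,\dots,K_n\subset\C^n$ is
$$Q(K_1,\dots,K_n):=\frac1{n!\,\kappa_n}\int_B dd^ch_{K_1}\wedge\dots\wedge dd^ch_{K_n}.$$
The {\bf pseudovolume} of $K$ is $P(K):=Q(K[n])$.
\end{stat}

\begin{stat}{Remark}
(1) These notions are due to Kazarnovskii \cite{K81,K84}, who showed that $Q$ gives the density of zeros of a general system of exponential sums with Newton polytopes $K_1,\dots,K_n$.

(2) On bodies contained in $\R^n$, the functional $Q$ is the usual mixed volume.

(3) The pseudovolume is a continuous, translation invariant and $U(n)$-invariant valuation \cite{A03}. It is not monotone under inclusion (see \cite{K26}).

(4) Alesker constructed analogues of $P$ on quaternionic spaces \cite{A05} and on the octonionic plane \cite{A08}.
\end{stat}

Mixed volumes are subject to many constraints. The basic one is the Alexandrov--Fenchel inequality \cite{Sch}. It implies that the volume of $x_1K_1+\dots+x_NK_N$ is a Lorentzian polynomial \cite{BH}, and it corresponds to the Hodge index theorem under the Bernstein--Kushnirenko correspondence. The problem of describing all volume polynomials goes back to Shephard \cite{She}. In his study of the pseudovolume, Silipo raised the following question, discussed two possible approaches to a proof, and left it open \cite[Section 12.3]{Sil}.

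\begin{stat}{Question}\label{Q}
Is it true that, for all convex bodies in $\C^n$,
\begin{equation}\label{AF}
Q(K,L,K_3,\dots,K_n)^2\ \ge\ Q(K,K,K_3,\dots,K_n)\,Q(L,L,K_3,\dots,K_n)\ ?
\end{equation}
\end{stat}

Our main result (Theorem \ref{main}) solves the analogue of Shephard's problem for bodies with interior points. Let $n\ge2$ and $N\ge1$. Then a homogeneous polynomial of degree $n$ in $N$ variables has the form
$$P(x_1K_1+\dots+x_NK_N),\qquad x_1,\dots,x_N\ge0,$$
for some convex bodies $K_i\subset\C^n$ with non-empty interior {\it if and only if all its coefficients are positive}. The bodies can be taken to be zonotopes, or to be smooth and strictly convex.

Thus the answer to Question \ref{Q} is negative in every dimension $n\ge2$, and remains negative if the right hand side is multiplied by any positive constant. The Brunn--Minkowski inequality fails as well: the best exponent $s$ in $P(K+L)^s\ge P(K)^s+P(L)^s$ is $1$, rather than $1/n$ (Corollary \ref{noineq}). The theorem is proven for the operator $(dd^ch)^k\wedge\Phi$, where $k\ge2$ and $\Phi$ is any non-zero constant weakly positive form. By a result of Alesker and Verbitsky \cite{AV10}, this includes the quaternionic pseudovolumes.

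\begin{stat}{Remark}
The proof is elementary, and its mechanism can be seen in $\C^2$. Let $K$ be the thin parallelogram $[0,e_1]+[0,e_1+\eps e_2]$, and let $L=iK$. By Lemma \ref{segments} below,
$$Q(K,K)=Q(L,L)=\eps,\qquad Q(K,L)=\frac{\eps^2}{\sqrt{1+\eps^2}}.$$
So two thin bodies that lie along different real lines of one complex line hardly interact. A complex line contains infinitely many real lines, and we use a separate one for each monomial.
\end{stat}

Let us comment on related work. Abardia and Wannerer \cite{AW} proved Alexandrov--Fenchel inequalities for a range of $U(n)$-invariant valuations of degree $2$ and $3$, and showed that these inequalities do not hold for all such valuations. Their method is spectral. A computation with spherical harmonics of the same kind detects a violation of \eqref{AF} for $n=2$. Colesanti, Hug and Saor\'\i n G\'omez \cite{CHS} showed, under additional assumptions, that a Brunn--Minkowski inequality forces monotonicity for integrals against area measures. The pseudovolume is not such an integral, but their theorem makes a negative answer to Question \ref{Q} plausible. Neither approach describes which values the mixed pseudovolumes can take.

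The last two sections contain complements. In Section \ref{S:exp} we show that the densities of zeros of exponential sums can be prescribed at will, so there is no Hodge index inequality for them (Corollary \ref{densities}). In Section \ref{S:circ} we consider bodies invariant under multiplication by $e^{i\theta}$, which excludes the example above. For these, \eqref{AF} is true when $n=2$, and is false up to any constant when $n\ge3$ (Theorem \ref{circled}).

\section{Mixed pseudovolumes}

\subsection{Twisted pseudovolumes: the definition}

We use the following standard facts \cite{CLN,BT}; see also \cite[Chapter III]{Dem}. For continuous plurisubharmonic functions $h_1,\dots,h_k$, the product $dd^ch_1\wedge\dots\wedge dd^ch_k$ is a closed positive current. It is symmetric and multilinear in the $h_j$, and weakly continuous under their locally uniform convergence. Its mass on a ball is at most a constant times the product of the sup norms of the $h_j$ on a larger ball (the Chern--Levine--Nirenberg inequality).

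Put $\beta=dd^c|z|^2$ and $\ell_u(z)=\langle z,u\rangle$, and let $dV$ be the Euclidean volume form. Fix $2\le k\le n$ and a real $(n-k,n-k)$-form $\Phi$ on $\C^n$ with constant coefficients. Define the numbers $\Phi(u_1,\dots,u_k)$ by
$$\bigwedge_{j=1}^k\Big(\frac i2\,d\ell_{u_j}\wedge d\bar\ell_{u_j}\Big)\wedge\Phi=\Phi(u_1,\dots,u_k)\,dV .$$
They are the values of a Hermitian form on $u_1\wedge_\C\dots\wedge_\C u_k$. In particular they vanish when the $u_j$ are dependent over $\C$.

From now on we assume that $\Phi$ is {\bf non-zero and weakly positive}. This means that all the numbers $\Phi(u_1,\dots,u_k)$ are non-negative, and that some of them are positive. Then $dd^ch_1\wedge\dots\wedge dd^ch_k\wedge\Phi$ is a non-negative measure. This is clear for smooth $h_j$, and follows in general by regularization.

\begin{stat}{Definition}
For convex bodies $K_1,\dots,K_k\subset\C^n$, set
$$Q_\Phi(K_1,\dots,K_k):=\frac1{k!\,\kappa_{2n-k}}\int_B dd^ch_{K_1}\wedge\dots\wedge dd^ch_{K_k}\wedge\Phi,$$
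and $P_\Phi(K):=Q_\Phi(K[k])$. For $k=n$ and $\Phi=1$ we recover $Q$ and $P$.
\end{stat}

\begin{stat}{Lemma}\label{basic}
The functional $Q_\Phi$ is non-negative, symmetric, translation invariant, Minkowski linear in each argument, and continuous in the Hausdorff metric.
\end{stat}

\begin{pf}
Only continuity needs an argument. Let $\mu$ be the measure in the definition. Support functions are homogeneous of degree $1$, hence $\mu(rB)=r^{2n-k}\mu(B)$. Therefore
\begin{equation}\label{radial}
\int\chi(|z|)\,d\mu=(2n-k)\,\mu(B)\int_0^\infty\chi(r)\,r^{2n-k-1}dr
\end{equation}
for every continuous $\chi$ with compact support in $[0,\infty)$. The left hand side is continuous under locally uniform convergence of the support functions.
\end{pf}

\subsection{The quaternionic pseudovolumes}\label{S:quat}

Let $\Hess_\HH h$ be the quaternionic Hessian of a function $h$ on $\HH^m$. Let $D$ be the mixed discriminant, that is, the polarization of the Moore determinant. For $2\le k\le m$, the quaternionic pseudovolume of degree $k$ is \cite{A05}
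\begin{equation}\label{quat}
K\longmapsto\int_B D\big(\Hess_\HH h_K[k],\ \mathrm{Id}[m-k]\big)\,dV .
\end{equation}
The integrand is a measure, defined by uniform approximation of $h_K$.

Identify $\HH^m$ with $\C^{2m}$ by means of one of its standard complex structures. We need the following result of Alesker and Verbitsky. It is the flat case of \cite[Section 3.2]{AV10}, combined with the description of the Moore determinant by differential forms in \cite{AV06}.

\begin{stat}{Proposition}
There is a weakly positive $(m,m)$-form $\Phi_\HH$ on $\C^{2m}$, with constant coefficients, such that for all smooth real functions $h_1,\dots,h_m$
$$D(\Hess_\HH h_1,\dots,\Hess_\HH h_m)\,dV=dd^ch_1\wedge\dots\wedge dd^ch_m\wedge\Phi_\HH .$$
\end{stat}

Take $|z|^2$ for the last $m-k$ functions. We see that \eqref{quat} is a positive multiple of $P_\Phi$, where $\Phi=\Phi_\HH\wedge\beta^{m-k}$. This form is weakly positive, and it is non-zero because $\Phi\wedge\beta^k>0$. So everything proven below for $Q_\Phi$ applies to the quaternionic pseudovolumes.

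\subsection{Segments and bodies with interior points}

We write $|u_1\wedge\dots\wedge u_k|$ for the $k$-dimensional volume of the {\it real} parallelepiped spanned by $u_1,\dots,u_k$. For $\Phi=1$, the next lemma is a special case of Kazarnovskii's formula for polytopes (see \cite{A03,BBLM}).

\begin{stat}{Lemma}\label{segments}
If $u_1,\dots,u_k$ are independent over $\R$, then
$$Q_\Phi([0,u_1],\dots,[0,u_k])=\frac1{k!}\,\frac{\Phi(u_1,\dots,u_k)}{|u_1\wedge\dots\wedge u_k|}.$$
Otherwise the left hand side is zero. For $\Phi=1$, the numerator is $|\det_\C(u_1,\dots,u_n)|^2$.
\end{stat}

\begin{pf}
Put $\xi_j=\re\ell_{u_j}$. The support function of $[0,u_j]$ is $\max(\xi_j,0)$. Let $\psi$ be a mollification of the function $\max(s,0)$ on $\R$. Then
$$dd^c\psi(\xi_j)=\psi''(\xi_j)\,\frac i2\,d\ell_{u_j}\wedge d\bar\ell_{u_j}.$$
The product of these forms with $\Phi$ equals $\Phi(u_1,\dots,u_k)\prod_j\psi''(\xi_j)\,dV$. It vanishes if the $u_j$ are dependent. Otherwise, let the mollification parameter tend to zero. The measure $\prod_j\psi''(\xi_j)\,dV$ converges to $|u_1\wedge\dots\wedge u_k|^{-1}$ times the Lebesgue measure of the subspace $\{\xi_1=\dots=\xi_k=0\}$. The unit ball of this subspace has volume $\kappa_{2n-k}$.
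\end{pf}

Since the pseudovolume is not monotone, the following fact requires a proof. We use the usual argument for the comparison principle.

\begin{stat}{Proposition}\label{positive}
If $K_1,\dots,K_k$ have non-empty interior, then $Q_\Phi(K_1,\dots,K_k)>0$.
\end{stat}

\begin{pf}
After translating the bodies, we have $h_j:=h_{K_j}\ge c|z|$ with $c>0$. Consider the measures
$$\mu_j=dd^ch_1\wedge\dots\wedge dd^ch_j\wedge\beta^{k-j}\wedge\Phi,\qquad 0\le j\le k.$$
They satisfy $\mu_j(rB)=r^{2n-j}\mu_j(B)$. We prove by induction that $\mu_j(B)>0$.

Choose $u_1,\dots,u_k$ with $\Phi(u_1,\dots,u_k)>0$. The form $\beta$ dominates a positive multiple of each $\frac i2d\ell_{u_j}\wedge d\bar\ell_{u_j}$, so $\mu_0(B)>0$.

Let $j\ge1$, and put
$$T=dd^ch_1\wedge\dots\wedge dd^ch_{j-1}\wedge\beta^{k-j}\wedge\Phi,\qquad v=\frac c4\,(1+|z|^2).$$
Then $v<h_j$ near $\partial B$, and $v>h_j$ on some ball $rB$ with $0<r<1$. By Stokes' formula,
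$$\mu_j(B)=\int_B dd^c\max(h_j,v)\wedge T\ \ge\ \int_{rB}dd^cv\wedge T=\frac c4\,\mu_{j-1}(rB)>0,$$
as required.
\end{pf}

\section{Realization of polynomials with positive coefficients}

The goal of this section is Theorem \ref{main}. The construction uses only the values on segments, so we first carry it out for a general class of functionals.

\subsection{Mixed functionals with a degenerate weight}

Let $W$ be a real Euclidean space, let $k\ge2$, and let $\mathrm{Gr}_k(W)$ be the Grassmannian of $k$-planes in $W$.

\begin{stat}{Definition}
A {\bf mixed functional with weight} $\varphi:\mathrm{Gr}_k(W)\to\R$ is a continuous, symmetric, Minkowski multilinear function $M$ of $k$ convex bodies in $W$ such that
$$M([0,u_1],\dots,[0,u_k])=\frac1{k!}\,\varphi\big(\mathrm{span}(u_1,\dots,u_k)\big)\,|u_1\wedge\dots\wedge u_k| .$$
The right hand side is read as zero for dependent vectors.
\end{stat}

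For the polarization of a continuous translation invariant valuation of degree $k$, the weight is known as the Klain function.

\begin{stat}{Definition}
A weight $\varphi$ is {\bf degenerate} if it is non-negative, of class $C^1$, and there is a $2$-plane $\Pi\subset W$ with the following properties:

(a) $\varphi(V)=0$ for every $k$-plane $V$ containing $\Pi$;

(b) infinitely many lines of $\Pi$ lie in $k$-planes $V$ with $\varphi(V)>0$.
\end{stat}

Let $M$ be a mixed functional with a degenerate weight $\varphi$, and let $\mathcal I$ be a finite set. By (b), we can choose pairwise non-parallel unit vectors $a_\alpha\in\Pi$, $\alpha\in\mathcal I$, and $k$-planes $V_\alpha\ni a_\alpha$ with $\varphi(V_\alpha)>0$. Complete $a_\alpha$ to an orthonormal basis $a_\alpha,b_{\alpha2},\dots,b_{\alpha k}$ of $V_\alpha$. For $\eps>0$ put
$$v_{\alpha1}=a_\alpha,\qquad v_{\alpha j}=a_\alpha+\eps b_{\alpha j}\quad(2\le j\le k),$$
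and define the segments
$$E^\eps_{\alpha j}=\eps^{-(k-1)/k}\,[0,v_{\alpha j}].$$

\begin{stat}{Lemma}\label{clusters}
(i) For every $\alpha$ and $\eps$, one has $k!\,M(E^\eps_{\alpha1},\dots,E^\eps_{\alpha k})=\varphi(V_\alpha)$.

(ii) If a segment is repeated among the arguments of $M$, the value is zero.

(iii) If $\alpha_1,\dots,\alpha_k$ are not all equal, then $M(E^\eps_{\alpha_1j_1},\dots,E^\eps_{\alpha_kj_k})\to0$ as $\eps\to0$.
\end{stat}

\begin{pf}
The vectors $v_{\alpha1},\dots,v_{\alpha k}$ span $V_\alpha$, and $|v_{\alpha1}\wedge\dots\wedge v_{\alpha k}|=\eps^{k-1}$. This proves (i). Part (ii) holds by definition.

Let us prove (iii). Write $u_s=v_{\alpha_sj_s}=a_{\alpha_s}+O(\eps)$. By symmetry we may assume $\alpha_1\ne\alpha_2$, so that $a_{\alpha_1},a_{\alpha_2}$ is a basis of $\Pi$. Write $a_{\alpha_s}=p_sa_{\alpha_1}+q_sa_{\alpha_2}$. Then $u_s-p_su_1-q_su_2=O(\eps)$ for $s\ge3$, and hence
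\begin{equation}\label{wedge}
|u_1\wedge\dots\wedge u_k|=O(\eps^{k-2}).
\end{equation}
It suffices to consider those $\eps$ for which the $u_s$ span a $k$-plane $V$. This plane contains the $2$-plane spanned by $u_1,u_2$, which is at distance $O(\eps)$ from $\Pi$. So there is a rotation $g=\mathrm{Id}+O(\eps)$ with $gV\supset\Pi$. By (a), $\varphi(gV)=0$. Since $\varphi\ge0$, the differential of $\varphi$ vanishes at $gV$ as well. This differential is uniformly continuous on the Grassmannian, and therefore $\varphi(V)=o(\eps)$. Together with \eqref{wedge}, this gives
$$M([0,u_1],\dots,[0,u_k])=o(\eps^{k-1}),$$
which is (iii).
\end{pf}

\begin{stat}{Definition}
A class $\mathcal C$ of convex bodies is {\bf sufficient} if it is stable under Minkowski addition and positive dilations, and every segment $[0,u]$ is a limit of bodies in $\mathcal C$.
\end{stat}

The zonotopes $\sum_s[0,u_s]$ with non-empty interior form a sufficient class. So do the finite sums of full-dimensional ellipsoids, which have smooth boundary of positive curvature.

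\begin{stat}{Proposition}\label{realize}
Let $M$ be a mixed functional with a degenerate weight, and let $\mathcal C$ be a sufficient class. Let $p=\sum_{|\alpha|=k}c_\alpha x^\alpha$ be a form in $N$ variables with all $c_\alpha>0$. Then there are $K_1,\dots,K_N\in\mathcal C$ such that
$$M\big((x_1K_1+\dots+x_NK_N)[k]\big)=p(x)\qquad\text{for all }x_1,\dots,x_N\ge0 .$$
\end{stat}

\begin{pf}
Let $\mathcal I$ be the set of multi-indices $\alpha\in\Z_{\ge0}^N$ with $|\alpha|=k$. For each $\alpha$, fix a map $\sigma_\alpha:\{1,\dots,k\}\to\{1,\dots,N\}$ which takes the value $i$ exactly $\alpha_i$ times.

Given a family $\mathcal E=(E_{\alpha j})$ of convex bodies, indexed by $\alpha\in\mathcal I$ and $1\le j\le k$, and given $t\in\R^{\mathcal I}_{>0}$, put
\begin{equation}\label{bodies}
K_i=\sum_{(\alpha,j):\ \sigma_\alpha(j)=i}t_\alpha E_{\alpha j}.
\end{equation}
Each of these sums is non-empty. By multilinearity, $M((\sum_ix_iK_i)[k])$ equals
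$$\sum_{(\alpha_1,j_1),\dots,(\alpha_k,j_k)}M(E_{\alpha_1j_1},\dots,E_{\alpha_kj_k})\prod_{s=1}^kt_{\alpha_s}\,x_{\sigma_{\alpha_s}(j_s)},$$
where now $\alpha_1,\dots,\alpha_k$ denote elements of $\mathcal I$. Let $F_{\mathcal E}(t)\in\R^{\mathcal I}$ be the vector of coefficients of this form in $x$. Then $F_{\mathcal E}$ belongs to the finite-dimensional space $\mathcal P$ of homogeneous polynomial maps $\R^{\mathcal I}\to\R^{\mathcal I}$ of degree $k$, and it depends continuously on $\mathcal E$.

For the family $\mathcal E^\eps=(E^\eps_{\alpha j})$, Lemma \ref{clusters} shows that $F_{\mathcal E^\eps}$ converges in $\mathcal P$, as $\eps\to0$, to the diagonal map
$$F_0(t)=\big(\varphi(V_\alpha)\,t_\alpha^k\big)_{\alpha\in\mathcal I}.$$
The equation $F_0(t)=(c_\alpha)$ has a solution $t^0\in\R_{>0}^{\mathcal I}$, and the differential of $F_0$ at $t^0$ is invertible. Apply the implicit function theorem to the evaluation map $(F,t)\mapsto F(t)$. We obtain a neighbourhood $\mathcal U\subset\mathcal P$ of $F_0$ such that, for each $F\in\mathcal U$, the equation $F(t)=(c_\alpha)$ has a solution in $\R_{>0}^{\mathcal I}$.

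Fix $\eps$ with $F_{\mathcal E^\eps}\in\mathcal U$. Then approximate the segments $E^\eps_{\alpha j}$ by bodies $E_{\alpha j}\in\mathcal C$, so closely that $F_{\mathcal E}\in\mathcal U$. Solve $F_{\mathcal E}(t)=(c_\alpha)$. The bodies \eqref{bodies} lie in $\mathcal C$ and have the required property.
\end{pf}

\begin{stat}{Remark}
Some vanishing of the weight is necessary. Suppose $\varphi$ is continuous and strictly positive. Then, on zonotopes, $M$ lies between two positive multiples of the mixed volume whose remaining arguments are balls. So on zonotopes $M$ satisfies the Alexandrov--Fenchel inequality up to a constant.
\end{stat}

\subsection{Pseudovolume polynomials}

\begin{stat}{Lemma}\label{degenerate}
$Q_\Phi$ is a mixed functional with a degenerate weight.
\end{stat}

\begin{pf}
By Lemmas \ref{basic} and \ref{segments}, $Q_\Phi$ is a mixed functional with weight
$$\varphi(V)=\frac{\Phi(u_1,\dots,u_k)}{|u_1\wedge\dots\wedge u_k|^2},$$
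where $u_1,\dots,u_k$ is any real basis of $V$. This function is smooth and non-negative, and $\varphi(e^{i\theta}V)=\varphi(V)$. Choose a plane $V$ with $\varphi(V)>0$ and a non-zero vector $u\in V$, and put $\Pi=\C u$. A real $k$-plane containing $\Pi$ has a basis which begins with $u,iu$, so its weight is zero. This is (a). The line $\R e^{i\theta}u$ lies in $e^{i\theta}V$, which gives (b).
\end{pf}

We can now state the main result. For a multi-index $\alpha$, we abbreviate $K^\alpha=(K_1[\alpha_1],\dots,K_N[\alpha_N])$.

\begin{stat}{Theorem}\label{main}
Let $2\le k\le n$ and $N\ge1$. Let $\Phi$ be a non-zero weakly positive $(n-k,n-k)$-form on $\C^n$ with constant coefficients. For a family of real numbers $(q_\alpha)$, indexed by $\alpha\in\Z_{\ge0}^N$ with $|\alpha|=k$, the following are equivalent.
\begin{description}
\item[(i)] There are convex bodies $K_1,\dots,K_N\subset\C^n$ with non-empty interior such that $Q_\Phi(K^\alpha)=q_\alpha$ for all $\alpha$.
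\item[(ii)] All the numbers $q_\alpha$ are positive.
\end{description}
When (ii) holds, the bodies in (i) can be chosen to be zonotopes, or to be finite sums of ellipsoids. This applies in particular to Kazarnovskii's pseudovolume for $n\ge2$, and to the quaternionic pseudovolumes \eqref{quat}.
\end{stat}

\begin{pf}
Proposition \ref{positive} shows that (i) implies (ii). For the converse, note that
$$P_\Phi\Big(\sum_ix_iK_i\Big)=\sum_{|\alpha|=k}\frac{k!}{\alpha!}\,Q_\Phi(K^\alpha)\,x^\alpha .$$
By Lemma \ref{degenerate}, we may apply Proposition \ref{realize} with $c_\alpha=\frac{k!}{\alpha!}q_\alpha$.
\end{pf}

\begin{stat}{Corollary}\label{noineq}
Under the assumptions of Theorem \ref{main}, the following statements hold.
\begin{description}
\item[(i)] For every $\delta>0$ there are smooth strictly convex bodies $K,L$ with
$$Q_\Phi(K[k-1],L)^2<\delta\;Q_\Phi(K[k])\;Q_\Phi(K[k-2],L[2]).$$
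In particular, Question \ref{Q} has a negative answer for every $n\ge2$.
\item[(ii)] Let $s>0$. The inequality $P_\Phi(K+L)^s\ge P_\Phi(K)^s+P_\Phi(L)^s$ holds for all convex bodies if and only if $s\ge1$.
\item[(iii)] Let $G$ be a continuous function of the variables $q_\alpha\ge0$. The inequality $G\big((Q_\Phi(K^\alpha))_\alpha\big)\ge0$ holds for all convex bodies $K_1,\dots,K_N$ if and only if $G\ge0$ on the whole non-negative orthant.
\end{description}
\end{stat}

\begin{pf}
For (i), take $N=2$, let $q_{(k-1,1)}$ be small, and let all the other $q_\alpha$ equal $1$. In (ii), the case $s\ge1$ follows from the non-negativity of $Q_\Phi$. On the other hand, Theorem \ref{main} gives bodies with $P_\Phi(K)=P_\Phi(L)=1$ and with $P_\Phi(K+L)$ arbitrarily close to $2$. So the inequality forces $2^s\ge2$. Part (iii) holds because the open orthant is dense in the closed one.
\end{pf}

\section{Zeros of exponential sums}\label{S:exp}

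In this section $k=n\ge2$ and $\Phi=1$. To a zonotope $Z=\sum_s[0,u_s]$ with all $u_s\ne0$, and to constants $c_s\in\C^*$, we associate the exponential sum
$$f_{Z,c}(z)=\prod_s\big(e^{\langle z,u_s\rangle}-c_s\big).$$
Its Newton polytope is $Z$. The next lemma is an instance of Kazarnovskii's theorem \cite{K81,K84}. For these sums it has a short direct proof.

\begin{stat}{Lemma}\label{count}
Let $Z_1,\dots,Z_n$ be zonotopes as above, not necessarily distinct. For almost all choices of $c^1,\dots,c^n$, the common zeros of $f_{Z_1,c^1},\dots,f_{Z_n,c^n}$ are simple, and their number in $RB$ is
$$\frac{n!\,\kappa_n}{(2\pi)^n}\,Q(Z_1,\dots,Z_n)\,R^n+o(R^n),\qquad R\to\infty .$$
\end{stat}

\begin{pf}
Each factor vanishes on a family of hyperplanes $\ell_u\in\log c+2\pi i\Z$. Suppose that a set of factors has a common zero, and that their forms $\ell_u$ are dependent. Then the logarithms of their constants satisfy one of countably many non-trivial affine equations. We exclude these choices of constants. Now a common zero of the $n$ sums annihilates exactly one factor of each, and the corresponding $n$ forms are independent. In particular, the zero is simple.

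Fix one factor in each sum, with $\C$-independent vectors $u_1,\dots,u_n$. The common zeros of these factors form a translate of a lattice in the real $n$-plane $Y=\{\re\ell_{u_1}=\dots=\re\ell_{u_n}=0\}$. The real Jacobian of the map $(\ell_{u_1},\dots,\ell_{u_n})$ is $|\det_\C(u_1,\dots,u_n)|^2$. It is the product of $|u_1\wedge\dots\wedge u_n|$ and the Jacobian of $(\operatorname{Im}\ell_{u_1},\dots,\operatorname{Im}\ell_{u_n})$ on $Y$. Hence the lattice has density
$$\frac1{(2\pi)^n}\,\frac{|\det_\C(u_1,\dots,u_n)|^2}{|u_1\wedge\dots\wedge u_n|}=\frac{n!}{(2\pi)^n}\,Q([0,u_1],\dots,[0,u_n]),$$
by Lemma \ref{segments}. It remains to sum over the choices of factors.
\end{pf}

Together with Theorem \ref{main}, this gives the following.

\begin{stat}{Corollary}\label{densities}
Let positive numbers $d_\alpha$ be given for all $\alpha\in\Z^N_{\ge0}$ with $|\alpha|=n$. There are zonotopes $Z_1,\dots,Z_N\subset\C^n$ with the following property. For every $\alpha$, almost every system consisting of $\alpha_i$ equations $f_{Z_i,c}=0$ for each $i$ has $d_\alpha R^n+o(R^n)$ solutions in $RB$.
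\end{stat}

For exponential sums with real frequencies, these densities are proportional to mixed volumes, and so they satisfy the Alexandrov--Fenchel inequalities. With complex frequencies, no inequality of Hodge index type remains.

\section{Circled bodies}\label{S:circ}

A convex body $K\subset\C^n$ is {\bf circled} if $e^{i\theta}K=K$ for all real $\theta$. The main result of this section is Theorem \ref{circled}. We begin with degree two, where a spectral argument applies; compare \cite{AW}. Let $S=\partial B$, and let $\nabla_S$ and $\Delta_S$ be its gradient and Laplacian.

\begin{stat}{Proposition}\label{degtwo}
Let $n\ge2$, $k=2$ and $\Phi=\beta^{n-2}$. For circled bodies $K,L$ one has
\begin{equation}\label{formula}
Q_\Phi(K,L)=c_n\int_S\big((n-1)h_Kh_L-\nabla_Sh_K\cdot\nabla_Sh_L\big)
\end{equation}
with $c_n>0$. Moreover, $Q_\Phi(K,L)^2\ge P_\Phi(K)P_\Phi(L)$. If $P_\Phi(K)>0$, then equality holds only when $L=tK$ for some $t\ge0$.
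\end{stat}

\begin{pf}
Suppose first that $f=h_K$ and $g=h_L$ are smooth away from $0$. Up to a positive constant, the density of $dd^cf\wedge dd^cg\wedge\beta^{n-2}$ is
$$\sum_{i,j}\big(f_{i\bar i}g_{j\bar j}-f_{i\bar j}g_{j\bar i}\big)=\sum_{i,j}\partial_{\bar j}\big(f_jg_{i\bar i}-f_ig_{j\bar i}\big).$$
By homogeneity, the origin contributes neither mass nor a boundary term. Since the bodies are circled, $\sum_jz_jf_j=f/2$ and $\sum_jz_jg_{j\bar i}=g_{\bar i}/2$. By the divergence theorem, the integral of the density over $B$ is
$$\frac14\int_S\sum_i\big(fg_{i\bar i}-f_ig_{\bar i}\big).$$
On $S$ we have
$$4\sum_ig_{i\bar i}=(2n-1)g+\Delta_Sg,\qquad 4\re\sum_if_ig_{\bar i}=fg+\nabla_Sf\cdot\nabla_Sg .$$
An integration by parts gives \eqref{formula}. For general circled bodies, smooth the support functions by convolution on $U(n)$. The bodies remain circled. The gradients stay bounded and converge almost everywhere, so both sides of \eqref{formula} pass to the limit.

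We may assume $P_\Phi(K)>0$. Let $q$ be the quadratic form on the right hand side of \eqref{formula}. Choose $t\ge0$ such that $f=h_L-th_K$ has mean zero on $S$. The function $f$ is even, so it is orthogonal to the spherical harmonics of degree at most $1$. Hence $\int_S|\nabla_Sf|^2\ge4n\int_Sf^2$, and $q(f)<0$ unless $f=0$. So the polynomial $s\mapsto q(h_L-sh_K)$, whose leading coefficient is positive, takes a non-positive value. Its discriminant is therefore non-negative, and can vanish only if $f=0$.
\end{pf}

In higher degree the symmetry is of no help, because circled bodies in $\C^n$ can imitate arbitrary bodies in $\C^{n-1}$. Let $n\ge3$, and write $z=(w,\zeta)\in\C^{n-1}\times\C$. We denote the mixed pseudovolumes of $\C^n$ and $\C^{n-1}$ by $Q_n$ and $Q_{n-1}$. Let $C$ be the closed unit disc of the last coordinate axis, so that $h_C=|\zeta|$. For a convex body $A\subset\C^{n-1}$ and $\tau>0$, define the circled body
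$$A^\tau=\operatorname{conv}\{e^{i\theta}(\tau a,1):\ a\in A,\ \theta\in\R\}.$$

\begin{stat}{Lemma}\label{lift}
There is a constant $\gamma_n>0$ such that, for all convex bodies $A_1,\dots,A_{n-1}\subset\C^{n-1}$,
$$\lim_{\tau\to0}\tau^{1-n}\,Q_n(A_1^\tau,\dots,A_{n-1}^\tau,C)=\gamma_n\,Q_{n-1}(A_1,\dots,A_{n-1}).$$
\end{stat}

\begin{pf}
Fix a continuous function $\chi\ge0$ with compact support in $[0,\infty)$ and $\chi(0)>0$. Let $dA$ be the area form of $\C$, so that $dd^c|\zeta|=|\zeta|^{-1}dA$. For convex functions $h_j$ on $\C^n$ we have
\begin{equation}\label{slice}
\int\chi(|z|)\bigwedge_{j=1}^{n-1}dd^ch_j\wedge dd^c|\zeta|=\int_\C\bigg(\int_{\C^{n-1}}\chi(|z|)\bigwedge_{j=1}^{n-1}dd^c_wh_j(\cdot,\zeta)\bigg)\frac{dA}{|\zeta|}.
\end{equation}
Indeed, if the $h_j$ are smooth and $|\zeta|$ is replaced by a mollification, the corresponding identity is Fubini's theorem. One passes to the limit first in the $h_j$, using the Chern--Levine--Nirenberg inequality on the slices. One then removes the mollification of $|\zeta|$, using that the inner integral is continuous in $\zeta$.

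The support function of $A_j^\tau$ is $h_j=\max_{a\in A_j}|\zeta+\tau\langle w,a\rangle|$. For fixed $\zeta\ne0$, put
$$g_j(w)=\tau^{-1}\big(h_j(w,\zeta)-|\zeta|\big).$$
These functions are convex, and $|g_j(w)|\le R|w|$ with $R$ independent of $\tau$ and $\zeta$. As $\tau\to0$, they converge locally uniformly to $h_{A_j}(\bar\zeta w/|\zeta|)$.

It follows that $\tau^{1-n}$ times the inner integral in \eqref{slice} is uniformly bounded. By unitary invariance and by \eqref{radial} on $\C^{n-1}$, it converges to $\gamma(\zeta)\,Q_{n-1}(A_1,\dots,A_{n-1})$. Here $\gamma$ is a continuous non-negative function with compact support. It does not depend on the $A_j$, and $\gamma(0)>0$. By \eqref{radial} on $\C^n$, the left hand side of \eqref{slice} is a fixed positive multiple of $Q_n(A_1^\tau,\dots,A_{n-1}^\tau,C)$. Since $|\zeta|^{-1}$ is locally integrable, the lemma follows by dominated convergence.
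\end{pf}

\begin{stat}{Theorem}\label{circled}
The inequality \eqref{AF} holds for all circled convex bodies in $\C^2$. For every $n\ge3$ and $\delta>0$, there are circled convex bodies $K,L,C'\subset\C^n$ with non-empty interior such that
$$Q(K[n-2],L,C')^2<\delta\;Q(K[n-1],C')\;Q(K[n-3],L[2],C').$$
\end{stat}

\begin{pf}
The first statement is Proposition \ref{degtwo} with $n=2$. Let $n\ge3$. By Corollary \ref{noineq} (i), there are bodies $A_1,A_2\subset\C^{n-1}$ with
$$Q_{n-1}(A_1[n-2],A_2)^2<\delta\;Q_{n-1}(A_1[n-1])\;Q_{n-1}(A_1[n-3],A_2[2]).$$
By Lemma \ref{lift}, the required strict inequality holds for $K=A_1^\tau$, $L=A_2^\tau$ and $C'=C$ when $\tau$ is small. By continuity, it persists after a small ball is added to each of the three bodies.
\end{pf}

{\small
\begin{thebibliography}{BBLM}

\bibitem[AW]{AW} J. Abardia, T. Wannerer, {\it Aleksandrov--Fenchel inequalities for unitary valuations of degree 2 and 3}, Calc. Var. Partial Differential Equations 54 (2015).

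\bibitem[A1]{A03} S. Alesker, {\it Hard Lefschetz theorem for valuations, complex integral geometry, and unitarily invariant valuations}, J. Differential Geom. 63 (2003).

\bibitem[A2]{A05} S. Alesker, {\it Valuations on convex sets, non-commutative determinants, and pluripotential theory}, Adv. Math. 195 (2005).

\bibitem[A3]{A08} S. Alesker, {\it Plurisubharmonic functions on the octonionic plane and $Spin(9)$-invariant valuations on convex sets}, J. Geom. Anal. 18 (2008).

\bibitem[AV1]{AV06} S. Alesker, M. Verbitsky, {\it Plurisubharmonic functions on hypercomplex manifolds and HKT-geometry}, J. Geom. Anal. 16 (2006).

\bibitem[AV2]{AV10} S. Alesker, M. Verbitsky, {\it Quaternionic Monge--Amp\`ere equation and Calabi problem for HKT-manifolds}, Israel J. Math. 176 (2010).

\bibitem[BT]{BT} E. Bedford, B. A. Taylor, {\it The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. 37 (1976).

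\bibitem[BH]{BH} P. Br\"and\'en, J. Huh, {\it Lorentzian polynomials}, Ann. of Math. 192 (2020).

\bibitem[BBLM]{BBLM} P. Breiding, P. B\"urgisser, A. Lerario, L. Mathis, {\it The zonoid algebra, generalized mixed volumes, and random determinants}, arXiv:2109.14996.

\bibitem[CLN]{CLN} S. S. Chern, H. Levine, L. Nirenberg, {\it Intrinsic norms on a complex manifold}, in: Global Analysis, Univ. Tokyo Press, 1969.

\bibitem[CHS]{CHS} A. Colesanti, D. Hug, E. Saor\'\i n G\'omez, {\it Monotonicity and concavity of integral functionals involving area measures of convex bodies}, Commun. Contemp. Math. 19 (2017).

\bibitem[D]{Dem} J.-P. Demailly, {\it Complex analytic and differential geometry}, online book.

\bibitem[K1]{K81} B. Ya. Kazarnovskii, {\it On the zeros of exponential sums}, Soviet Math. Dokl. 23 (1981).

\bibitem[K2]{K84} B. Ya. Kazarnovskii, {\it Newton polyhedra and zeros of systems of exponential sums}, Funct. Anal. Appl. 18 (1984).

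\bibitem[K3]{K26} B. Ya. Kazarnovskii, {\it Around the `Fundamental Theorem of Algebra' (extended version)}, arXiv:2601.01458.

\bibitem[Sc]{Sch} R. Schneider, {\it Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge Univ. Press, 2014.

\bibitem[Sh]{She} G. C. Shephard, {\it Inequalities between mixed volumes of convex sets}, Mathematika 7 (1960).

\bibitem[Si]{Sil} J. Silipo, {\it Kazarnovskii mixed pseudovolume}, arXiv:1910.03099.

\end{thebibliography}
}

\end{document}
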